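\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\ord{{\rm ord}}
\def\Skew{{\rm Skew}}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}
\title{A classification of skew morphisms of cyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation $\varphi$ of a finite group $B$ is a skew morphism if it fixes the identity and, for each $x\in B$, the map $y\mapsto\varphi(x)^{-1}\varphi(xy)$ is a power of $\varphi$. In this paper we determine all skew morphisms of $\ZZ_n$ for every positive integer $n$. They are given, without repetition, by a single formula in two residues, and their orders, kernels, periodicities and quotients can be read off from these residues. We obtain explicit formulas for the number of all skew morphisms of $\ZZ_n$, and for the number of coset-preserving ones. We also find, for every $\ell$, all $n$ such that each skew morphism of $\ZZ_n$ becomes trivial after taking quotients $\ell$ times. The case $\ell=2$ is the theorem of Bachrat\'y, and of Hu, Kov\'acs and Kwon, on cyclic groups that admit only coset-preserving skew morphisms. \\[0.4em]
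\textit{Math.\ Subj.\ Class.\ (2020)\,: 20B25, 20D40, 05E18}
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $B$ be a finite group, and let $\varphi$ be a permutation of $B$ fixing the identity. We call $\varphi$ a \emph{skew morphism} if there is an integer-valued function $\pi$ on $B$ such that $\varphi(xy)=\varphi(x)\varphi^{\pi(x)}(y)$ for all $x,y\in B$. The values of this \emph{power function} are determined modulo the \emph{order} $\ord(\varphi)$ of the permutation $\varphi$. The elements $x$ with $\pi(x)\equiv 1$ form a subgroup $\ker\varphi$, the \emph{kernel}, which is all of $B$ exactly when $\varphi$ is an automorphism.

The notion goes back to the work of Jajcay and \v Sir\'a\v n~\cite{JajcaySiran} on regular Cayley maps. It also describes the factorisations of finite groups with a cyclic core-free complement; see~\cite{ConderJajcayTucker}. Complete classifications are known for simple groups~\cite{BachratyConderVerret} and for dihedral groups~\cite{HuKovacsKwonDih}. The problem for cyclic groups was taken up by Kov\'acs and Nedela~\cite{KovacsNedela2011} in 2011, and it is still recorded as open in the recent papers~\cite{BachratyHagara,HuFour}.

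One line of work on this problem restricts the skew morphism. Conder and Tucker~\cite{ConderTucker} classified the regular Cayley maps for cyclic groups. Bachrat\'y and Jajcay~\cite{BachratyJajcay2017} classified the \emph{coset-preserving} (or \emph{smooth}) skew morphisms of $\ZZ_n$, meaning those that map each coset of the kernel to itself; see also~\cite{HuNedelaWangYuan}. Square roots of automorphisms were determined in~\cite{HuKwonZhang}. Most recently, Hu~\cite{HuFour} treated kernels of index four, and asked for a classification with any prescribed index of the kernel, or with any prescribed periodicity.

A second line restricts $n$. Kov\'acs and Nedela settled products of two primes~\cite{KovacsNedela2011} and powers of odd primes~\cite{KovacsNedela2017}. For powers of two, the associated groups were classified in~\cite{DuHu}; see also~\cite{HuDessins} for the related problem on products of two cyclic $2$-groups. Bachrat\'y~\cite[Theorem~6.1]{Bachraty} proved that $\ZZ_n$ has only coset-preserving skew morphisms precisely when $n$ is divisible neither by $32$ nor by the square of an odd prime, and in this way classified the skew morphisms for all such $n$. Hu, Kov\'acs and Kwon~\cite{HuKovacsKwon} found the same characterisation independently. For general $n$, the strongest result known to us is due to Bachrat\'y and Hagara~\cite{BachratyHagara}. It is recursive: a skew morphism that is not an automorphism is built from two smaller ones, and the candidates are tested one at a time. This gave a census for $n\le 2000$.

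In this paper we solve the problem for all $n$, with no recursion. Write $[x]_u=1+u+\dots+u^{x-1}$. We prove that every skew morphism of $\ZZ_n$ has the form
\[
\varphi(x)=x+hq,\qquad\text{where}\quad [q]_{t^{-h}}\equiv [x]_t \pmod{n/\gcd(h,n)},
\]
for a unique pair of residues $(h,t)$, and we determine exactly which pairs occur. After some preparation in Sections~\ref{sec:prel} and~\ref{sec:comm}, this is done in Section~\ref{sec:class} (Theorem~\ref{thm:main}). There we also compute the kernel and the periodicity in terms of $(h,t)$, which answers both parts of Hu's problem. In Section~\ref{sec:enum} we solve the conditions on $(h,t)$ prime by prime, and count the skew morphisms of $\ZZ_n$ (Theorem~\ref{thm:count}). The same theorem counts the coset-preserving ones, for which a formula was sought in~\cite[Section~6.4]{Bachraty}. Finally, in Section~\ref{sec:comp} we extend the characterisation from~\cite{Bachraty,HuKovacsKwon} from complexity two to every complexity (Theorem~\ref{thm:comp}).

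Two of our ingredients have precedents. Geometric sums already appear in the formulas of~\cite{BachratyJajcay2017,HuNedelaWangYuan,KovacsNedela2017}. The commutator subgroup, studied through the theorems of It\^o~\cite{Ito} and of Conder and Isaacs~\cite{ConderIsaacs}, was used for regular Cayley maps in~\cite{ConderTucker}. Our point is that this subgroup is cyclic for every skew morphism of $\ZZ_n$, and that the action on one commutator, together with the value $\varphi(1)$, determines $\varphi$. No proof below uses a computer or an earlier classification.

\section{Preliminaries}\label{sec:prel}

In this section we fix notation and collect a few elementary facts. Permutations are composed from right to left. We write $\nu_p$ for the $p$-adic valuation and $\phi$ for Euler's function. When convenient, residues are represented by non-negative integers.

Let $\varphi$ be a skew morphism of $\ZZ_n$. Let $a$ be the translation $x\mapsto x+1$, and write $b$ for $\varphi$ regarded as a group element. The definition of a skew morphism says that
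\begin{equation}\label{eq:def}
ba^x=a^{\varphi(x)}b^{\pi(x)}\quad\text{for all }x.
\end{equation}
Hence $G=\langle a\rangle\langle b\rangle$ is a group, called the \emph{skew product group} of $\varphi$. The subgroup $\langle b\rangle$ is the stabiliser of $0$, so it meets $\langle a\rangle$ trivially and contains no non-trivial normal subgroup of $G$. We will use the following theorem.

\begin{theorem}[\cite{Ito}]\label{thm:Ito}
If a group is the product of two abelian subgroups, then its commutator subgroup is abelian.
\end{theorem}

The \emph{periodicity} of $\varphi$ is the least $j>0$ such that $\varphi^j$ maps each coset of $\ker\varphi$ to itself. The \emph{quotient} of $\varphi$ is the permutation $\overline{\varphi}$ of $\ZZ_{\ord(\varphi)}$ defined by $b^ja\in\langle a\rangle b^{\overline{\varphi}(j)}$. It is again a skew morphism; see~\cite[Section~4]{Bachraty}. (In~\cite{BachratyHagara} it is called the derived skew morphism.)

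Next, let $u$ be a unit of a commutative ring. For $x\in\ZZ$, let $[x]_u$ be the image of $0$ under the $x$th power of the permutation $r\mapsto ur+1$. Thus for $x\ge0$ we have
\[
[x]_u=1+u+\dots+u^{x-1},\qquad [-x]_u=-u^{-x}[x]_u=-(u^{-1}+\dots+u^{-x}).
\]
The following identities hold for all integers $x$ and $y$, and will often be used without mention:
\begin{equation}\label{eq:sums}
[x+y]_u=[x]_u+u^x[y]_u,\qquad [xy]_u=[x]_u[y]_{u^x},\qquad u^x=1+(u-1)[x]_u .
\end{equation}
In a finite ring there is a least $N>0$ with $[N]_u=0$, and then $[x]_u=[y]_u$ if and only if $x\equiv y\pmod N$. The next lemma is standard.

\begin{lemma}\label{lem:val}
Let $p$ be a prime, and let $u$ be an integer with $u\equiv1\pmod p$.
\begin{enumerate}[label={\rm (\alph*)}]
\item If $p$ is odd or $u\equiv 1\pmod 4$, then $\nu_p([x]_u)=\nu_p(x)$ for all $x$, and $x\mapsto[x]_u$ induces a permutation of $\ZZ_{p^\kappa}$ for every $\kappa$.
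\item If $p=2$ and $u\equiv3\pmod4$, then $[x]_u$ is odd for odd $x$, and $[2y]_u=(1+u)[y]_{u^2}$ has valuation $\nu_2(1+u)+\nu_2(y)$.
\end{enumerate}
In both cases $\nu_p([x]_u)\ge\nu_p(x)$.
\end{lemma}
\begin{proof}
We always have $[x]_u\equiv x\pmod p$, and in case (a) also $[p]_u\equiv p\pmod{p^2}$. So the second identity in~\eqref{eq:sums} gives $\nu_p([x]_u)=\nu_p(x)$ by induction on $\nu_p(x)$. The first identity then gives $\nu_p([x]_u-[y]_u)=\nu_p(x-y)$, which proves (a). Part (b) follows by applying (a) to $u^2$.
\end{proof}

\section{Commutator subgroups of skew product groups}\label{sec:comm}

In this section we show that the commutator subgroup $G'$ of the skew product group $G=\langle a\rangle\langle b\rangle$ of a skew morphism $\varphi$ of $\ZZ_n$ is cyclic. Put
\[
c=a^{-1}bab^{-1},\qquad h=\varphi(1)-1,\qquad k=\pi(1)-1,
\]
where the integers $h$ and $k$ are chosen to be non-negative. By~\eqref{eq:def} with $x=1$ we have $c=a^hb^k$.

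By Theorem~\ref{thm:Ito} the group $G'$ is abelian, so $G$ acts on it through the abelian group $G/G'$. Hence the automorphisms $t\colon g\mapsto a^{-1}ga$ and $s\colon g\mapsto bgb^{-1}$ of $G'$ generate a finite commutative ring $R$ of endomorphisms, in which they are units. Write $c^r$ for the image of $c$ under $r\in R$. Since $G'$ is the normal closure of $c$, the map $r\mapsto c^r$ is onto $G'$. It is also injective, because an element of $R$ that annihilates $c$ annihilates every $c^r$. Thus $G'$ is isomorphic to the additive group of $R$.

\begin{lemma}\label{lem:rel}
In the ring $R$ we have $s=1-[-h]_t$ and $t=1-[-k]_s$, and also
\[
t^{-h}=s^{-k}=1-(s-1)(t-1).
\]
Moreover, $G'\cap\langle b\rangle$ is trivial.
\end{lemma}
\begin{proof}
Since $c=a^hb^k$ centralises $G'$, we have $t^{-h}=s^{-k}$. From $bab^{-1}=ac$ and $a^{-1}ba=cb$ we obtain $ba^hb^{-1}=a^hc^{[h]_t}$ and $a^{-1}b^ka=c^{[k]_s}b^k$. Therefore
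\[
c^s=a^hc^{[h]_t}b^k=c^{\,t^{-h}[h]_t+1}\qquad\text{and}\qquad c^t=a^hc^{[k]_s}b^k=c^{\,s^{-k}[k]_s+1}.
\]
This gives the formulas for $s$ and $t$, and then $t^{-h}=1+(t-1)[-h]_t=1-(s-1)(t-1)$.

Now let $c^r\in\langle b\rangle$. Then $sr=r$, and so $tr=(1+s^{-1}+\dots+s^{-k})r=(k+1)r$. Hence $\langle c^r\rangle$ is normalised by both $a$ and $b$. As it lies in $\langle b\rangle$, it is trivial.
\end{proof}

At this point the fact that $G'$ is cyclic could be deduced from~\cite{ConderIsaacs}. We argue directly, since we need more information.

\begin{theorem}\label{thm:cyclic}
Let $d=\gcd(h,n)$ and $m=n/d$. Then $G'=\langle c\rangle$ is cyclic of order $m$, and $R=\ZZ_m$. Moreover, $t^d\equiv1\pmod p$ for every prime divisor $p$ of $m$.
\end{theorem}
\begin{proof}
Let $H=G'\langle b\rangle$. Since $H$ contains $\langle b\rangle$, we have $H=\langle a^{d_0}\rangle\langle b\rangle$ for some divisor $d_0$ of $n$, and $n/d_0=|H:\langle b\rangle|=|R|$ by Lemma~\ref{lem:rel}. As $a^h=cb^{-k}$ lies in $H$, we may write $h=d_0w$. Also write $a^{d_0}=c^rb^j$, and put $\rho=s^j=t^{-d_0}$. Then
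\[
a^{d_0q}=c^{\,r[q]_\rho}\,b^{jq}\quad\text{for all }q\ge0 .
\]
Each element of $H$ is uniquely a product of an element of $G'$ and a power of $b$, and the powers of $a^{d_0}$ meet every left coset of $\langle b\rangle$ in $H$. So $r[q]_\rho$ takes every value in $R$. Taking $q=w$ gives $r[w]_\rho=1$. Hence $r$ and $[w]_\rho$ are units, and $[q]_\rho$ takes every value in $R$.

Let $p$ be a prime dividing $|R|$, and work in the ring $R/pR$, of order $p^i$ with $i\ge1$. The permutation $v\mapsto\rho v+1$ of this ring is a single cycle of length $p^i$. Its $p^i$th power is the identity, so $\rho^{p^i}=1$, and therefore $\varepsilon=\rho-1$ is nilpotent. Since $[w]_\rho$ is a unit congruent to $w$ modulo $\varepsilon$, the prime $p$ does not divide $w$. This holds for each $p$, so $\gcd(w,n/d_0)=1$. It follows that $d_0=d$ and $|R|=m$.

Next, the cycle has length greater than $p^{i-1}$, and so in $R/pR$ we have
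\[
0\ne[p^{i-1}]_\rho=\varepsilon^{\,p^{i-1}-1}.
\]
A nilpotent element of an algebra of dimension $i$ has zero $i$th power, and hence $p^{i-1}\le i$. Thus either $i=1$, or $p=i=2$ and $\varepsilon\neq0$. In the second case $R/2R=\{0,1,\varepsilon,1+\varepsilon\}$ with $\varepsilon^2=0$. The units $s$ and $t$ lie in $\{1,1+\varepsilon\}$, so Lemma~\ref{lem:rel} gives $t^{-h}=1$. But $w$ is odd, so $t^{-h}=\rho^w=1+\varepsilon$, a contradiction.

We conclude that $R/pR$ has order $p$ for every prime $p$ dividing $m$, so the additive group of $R$ is cyclic. The additive order of $1$ is the exponent of this group, and hence $R=\ZZ_m$ and $G'=\langle c\rangle$. Finally, the nilpotent element $t^{-d}-1$ of the field $R/pR$ is zero.
\end{proof}

\section{Skew morphisms of cyclic groups}\label{sec:class}

In this section we state and prove the classification. Let $h\in\ZZ_n$, put $d=\gcd(h,n)$ and $m=n/d$, and let $t\in\ZZ_m$. We say that the pair $(h,t)$ is \emph{admissible} if the following conditions hold:
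\begin{enumerate}[label={\rm (A\arabic*)}]
\item\label{A1} $t^d\equiv1\pmod p$ for every prime divisor $p$ of $m$;
\item\label{A2} $s=1+t^{-1}+\dots+t^{-h}=1-[-h]_t$ is a unit of $\ZZ_m$; and
\item\label{A3} $t=1+s^{-1}+\dots+s^{-k}=1-[-k]_s$ in $\ZZ_m$ for some integer $k\ge0$.
\end{enumerate}
These conditions are solved explicitly in Section~\ref{sec:enum}. By~\ref{A1} the element $t$ is a unit, and by Lemma~\ref{lem:val} we have $[n]_t=[d]_t[m]_{t^d}=0$. Hence $t^x$ and $[x]_t$ are well defined for $x\in\ZZ_n$. Put $\tau=t^{-h}$. From~\eqref{eq:sums} we get
\begin{equation}\label{eq:tau}
\tau=1-(s-1)(t-1)=s^{-k}\qquad\text{and}\qquad\tau[k]_s=t-1 .
\end{equation}
Now $\tau\equiv1\pmod p$ for each prime $p$ dividing $m$. If $4$ divides $m$, then $s$ and $t$ are odd, so $\tau\equiv1\pmod4$. Thus by Lemma~\ref{lem:val} the map $q\mapsto[q]_\tau$ is a permutation of $\ZZ_m$. We denote its inverse by $L$. Since $hm=0$ in $\ZZ_n$, we can define a map $\varphi_{h,t}\colon\ZZ_n\to\ZZ_n$ by
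\[
\varphi_{h,t}(x)=x+hL([x]_t).
\]
The main result of this paper is the following.

\begin{theorem}\label{thm:main}
For every positive integer $n$, the assignment $(h,t)\mapsto\varphi_{h,t}$ is a bijection from the set of admissible pairs to the set of skew morphisms of $\ZZ_n$. The order of $\varphi_{h,t}$ is the least $N>0$ such that $[N]_s=0$ in $\ZZ_m$, and its power function is given by $\pi(x)\equiv1+kL([x]_t)\pmod N$.
\end{theorem}

For example, let $n=9$ and $h=t=4$. Then $m=9$, $s=2$, $k=2$ and $\tau=7$, and we obtain the skew morphism $(1,5,4,2,7,8)(3,6)$ of order $6$.

The proof has two parts. In Section~\ref{subsec:nec} we show that every skew morphism is of the form $\varphi_{h,t}$, and in Section~\ref{subsec:suf} that every $\varphi_{h,t}$ is a skew morphism that determines $(h,t)$. Both parts use the following calculation.

\begin{lemma}\label{lem:collect}
Let $(h,t)$ be admissible, with $k$ as in~\ref{A3}, and let $a$, $b$ and $c$ be elements of a group such that
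\begin{equation}\label{eq:rels}
c^m=1,\qquad ba=acb,\qquad c=a^hb^k,\qquad a^{-1}ca=c^t,\qquad bcb^{-1}=c^s .
\end{equation}
Then $c^{[q]_\tau}=a^{hq}b^{kq}$ for all $q\ge0$. If $x\ge 0$ and $[q]_\tau=[x]_t$, then $ba^x=a^{x+hq}b^{1+kq}$.
\end{lemma}
\begin{proof}
Since $s^{-k}=\tau$, we have $a^{hq}=(cb^{-k})^q=c^{[q]_\tau}b^{-kq}$. The second assertion follows, because $ba^x=(ac)^xb=a^xc^{[x]_t}b$.
\end{proof}

\subsection{From skew morphisms to admissible pairs}\label{subsec:nec}

\begin{proposition}\label{prop:nec}
Every skew morphism of $\ZZ_n$ is equal to $\varphi_{h,t}$ for some admissible pair $(h,t)$.
\end{proposition}
\begin{proof}
Let $\varphi$ be a skew morphism, and use the notation of Section~\ref{sec:comm}. By Theorem~\ref{thm:cyclic} we have $R=\ZZ_m$, and~\ref{A1} holds. Conditions~\ref{A2} and~\ref{A3} hold by Lemma~\ref{lem:rel}. The relations~\eqref{eq:rels} are satisfied in $G$, so Lemma~\ref{lem:collect} gives $ba^x=a^{x+hq}b^{1+kq}$ with $q=L([x]_t)$. Applying both sides to $0$, we find that $\varphi(x)=x+hq$.
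\end{proof}

\subsection{From admissible pairs to skew morphisms}\label{subsec:suf}

\begin{proposition}\label{prop:suf}
Let $(h,t)$ be admissible, and let $\varphi=\varphi_{h,t}$. Then
\begin{equation}\label{eq:powers}
\varphi^j(x)=x+hL([j]_s[x]_t)\quad\text{for all }j\ge0,
\end{equation}
and $\varphi$ is a skew morphism with the order and power function stated in Theorem~\ref{thm:main}. In its skew product group the commutator $c=a^{-1}bab^{-1}$ has order $m$, and the relations~\eqref{eq:rels} hold.
\end{proposition}
\begin{proof}
For $r\in\ZZ_m$ define a map $C_r\colon\ZZ_n\to\ZZ_n$ by $C_r(x)=x+hL(t^xr)$. Fix $x$ and $r$, and write $q=L(t^xr)$ and $y=C_r(x)=x+hq$. Then $t^y=t^x\tau^{-q}$. So if $q'=L(t^yr')$, then
\[
[q+q']_\tau=[q]_\tau+\tau^q[q']_\tau=t^x(r+r').
\]
Hence $C_{r'}C_r=C_{r+r'}$. As $C_0$ is the identity, $c=C_1$ is a permutation and $C_r=c^r$. Since $c^r(0)=hL(r)$ is non-zero for $r\ne0$, the order of $c$ is $m$. With $a$ denoting the translation by $1$, the definition of $C_r$ gives $a^{-1}ca=c^t$.

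Next put $\theta(x)=t^{-x}[x]_t=-[-x]_t$, so that $\varphi(x)=c^{\theta(x)}(x)$. With $q$ and $y$ as above, we have
\[
\theta(y)=-[-x-hq]_t=\theta(x)-t^{-x}[-h]_t[q]_\tau=\theta(x)+(s-1)r .
\]
Therefore $\varphi(c^r(x))=c^{\theta(x)+sr}(x)=c^{sr}(\varphi(x))$, that is, $\varphi c^r=c^{sr}\varphi$. By induction on $j$ it follows that $\varphi^j(x)=c^{[j]_s\theta(x)}(x)$, which is~\eqref{eq:powers}. Considering $x=1$, we see that $\varphi^j$ is the identity if and only if $[j]_s=0$. Since $s$ is a unit, this happens for some $j>0$. So $b=\varphi$ is a permutation of the stated order, it fixes $0$, and $bcb^{-1}=c^s$.

Two of the relations~\eqref{eq:rels} remain to be checked. First,
\[
\varphi(x+1)=1+x+hL([x]_t+t^x)=1+c^{\theta(x)+1}(x)=1+c(\varphi(x)),
\]
and so $ba=acb$. Second, by~\eqref{eq:powers} we have $a^hb^k(x)=x+h(1+z)$ with $z=L([k]_s[x]_t)$, and by~\eqref{eq:tau} we have
\[
[1+z]_\tau=1+\tau[k]_s[x]_t=1+(t-1)[x]_t=t^x .
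\]
Hence $a^hb^k(x)=x+hL(t^x)=c(x)$.

Lemma~\ref{lem:collect} now gives $ba^x=a^{\varphi(x)}b^{1+kL([x]_t)}$ for all $x$. This is~\eqref{eq:def}, so $\varphi$ is a skew morphism with the stated power function.
\end{proof}

The pair $(h,t)$ can be recovered from $\varphi=\varphi_{h,t}$. Indeed, $h=\varphi(1)-1$, and $t$ is determined modulo $m$ by $a^{-1}ca=c^t$, since $c$ has order $m$. Together with Propositions~\ref{prop:nec} and~\ref{prop:suf}, this proves Theorem~\ref{thm:main}.

\subsection{Kernels, periodicities and quotients}\label{subsec:inv}

The usual invariants of a skew morphism have simple expressions in our parameters. Parts (a) and (b) below select from Theorem~\ref{thm:main} the skew morphisms with a given index of the kernel, or with a given periodicity, as requested in~\cite[Problem~1.1]{HuFour}.

\begin{proposition}\label{prop:inv}
Let $\varphi=\varphi_{h,t}$ have order $N$, and let $m'=m/\gcd(m,t-1)$. Then:
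\begin{enumerate}[label={\rm (\alph*)}]
\item $\ker\varphi=\{x\in\ZZ_n\mid t^x=1\}$, so its index is the multiplicative order of $t$ modulo $m$, and $\varphi$ is an automorphism if and only if $t=1$;
\item the periodicity of $\varphi$ is the multiplicative order of $s$ modulo $m'$, and $\varphi$ is coset-preserving if and only if $(s-1)(t-1)=0$ in $\ZZ_m$, or equivalently $t^d=1$; and
\item the quotient of $\varphi$ is the skew morphism $\varphi_{k,s}$ of $\ZZ_N$, for which the roles of $m$, $t$ and $s$ are played by $m'$, $s$ and $t$, respectively.
\end{enumerate}
\end{proposition}
\begin{proof}
By~\eqref{eq:tau}, for every $q\ge0$ we have
\begin{equation}\label{eq:kq}
[kq]_s=[k]_s[q]_{\tau^{-1}}=\tau^{-q}(t-1)[q]_\tau .
\end{equation}
For $q=L([x]_t)$ the right-hand side is $\tau^{-q}(t^x-1)$. Since $x\in\ker\varphi$ if and only if $[kq]_s=0$, this proves (a).

Next let $q=L([j]_s[x]_t)$. By (a) and~\eqref{eq:powers}, the element $\varphi^j(x)-x=hq$ lies in the kernel if and only if $\tau^q=1$. Now
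\[
\tau^q-1=(\tau-1)[j]_s[x]_t=-(t-1)(s^j-1)[x]_t ,
\]
which vanishes for all $x$ if and only if $s^j\equiv1\pmod{m'}$. For $j=1$ the condition says that $t^h=1$, and as $t^n=1$ this is equivalent to $t^d=1$. This proves (b).

To prove (c), identify the right cosets $\langle a\rangle b^j$ with the elements $j$ of $\ZZ_N$. For $g\in G$, let $g^\sharp$ be the permutation of $\ZZ_N$ induced by right multiplication by $g$. The map $g\mapsto g^\sharp$ reverses products. It takes $b$ to the translation $\overline a$ by $1$, and $a$ to $\overline b=\overline\varphi$. Hence it takes $c$ to $\overline c=\overline a^{\,-1}\overline b\,\overline a\,\overline b^{\,-1}$, and we have
\[
\overline a^{\,-1}\overline c\,\overline a=\overline c^{\,s},\qquad \overline b\,\overline c\,\overline b^{\,-1}=\overline c^{\,t},\qquad \overline\varphi(1)=1+k .
\]
It remains to find the order of $\overline c$. Since $\langle c^r\rangle$ is normal in $G$, we have $\overline c^{\,r}=1$ if and only if $c^r\in\langle a\rangle$. By Lemma~\ref{lem:collect}, with $q=L(r)$, this happens if and only if $b^{kq}=1$, which by~\eqref{eq:kq} means that $(t-1)r=0$. So $\overline c$ has order $m'$, and (c) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:suf} applied to $\overline\varphi$.
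\end{proof}

\section{Enumeration}\label{sec:enum}

In this section we list the admissible pairs explicitly and count them. Let $\Skew(n)$ be the number of skew morphisms of $\ZZ_n$. For an ordered factorisation $n=dm_1m_2$ into positive integers, and a prime $p$ dividing $m_1m_2$, put
\[
\delta=\nu_p(d),\qquad\lambda=\nu_p(m_1),\qquad\mu=\nu_p(m_2),\qquad\kappa=\lambda+\mu,\qquad\gamma=\gcd(d,p-1).
\]
Also let $W$ be the largest divisor of $p-1$ such that $\nu_q(W)\le\nu_q(m_1)$ for every prime $q$ dividing $m_2$. Define $w_p$ and $w_p^*$ by adding the entries in the corresponding column of Table~\ref{tab:local} over all rows whose conditions are satisfied. (An empty sum is $0$, and an empty product is $1$.)

\begin{table}[ht]
\centering
\footnotesize
\renewcommand{\arraystretch}{1.45}
\setlength\tabcolsep{3pt}
\begin{tabular}{@{}cllll@{}}\toprule
$p$ & Type & Conditions & $w_p$ & $w_p^*$\\ \midrule
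odd & I & $\lambda=0$ & $(\gamma-1)p^{\kappa-1}\phi(p^\kappa)$ & $(\gamma-1)p^{\min(\delta,\kappa-1)}\phi(p^\kappa)$\\
 & II & $\delta=0$, $\mu=0$ & $(W-1)p^{\kappa-1}$ & $(W-1)p^{\kappa-1}$\\
 & II & $\delta=0$, $\mu\ge2$ & $(W-1)\frac{p-1}{p+1}\,p^\lambda(p^{2\mu-2}-1)$ & $0$\\
 & III & $\delta\ge1$, $\lambda\ge1$ & $\phi(p^\kappa)\phi(p^\mu)$ & the same if $\mu\le\delta$, else $0$\\ \midrule
$2$ & I & $\delta\ge1$, $\lambda=1$, $\mu\ge1$ & $2^{2\kappa-3}$ & $2^{\kappa-1+\min(\delta,\kappa-2)}$\\
 & II & $\delta=1$, $\mu=0$ & $2^{\kappa-1}$ & $2^{\kappa-1}$\\
 & II & $\delta=1$, $\lambda\ge1$, $\mu\ge2$ & $2^\lambda(4^{\mu-1}-1)/3$ & $2^\lambda$\\
 & III & $\delta\ge2$, $\lambda\ge\min(2,\kappa)$ & $\phi(2^\kappa)\phi(2^\mu)$ & the same if $\mu\le\delta$, else $0$\\ \bottomrule\addlinespace[.4em]
\end{tabular}
\caption{Contributions of a prime $p$}\label{tab:local}
\end{table}

\begin{theorem}\label{thm:count}
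For every positive integer $n$ we have
\[
\Skew(n)=\sum_{dm_1m_2=n}\ \prod_{p\,\mid\, m_1m_2}w_p .
\]
The same expression with $w_p^*$ in place of $w_p$ is the number of coset-preserving skew morphisms of $\ZZ_n$.
\end{theorem}

In Section~\ref{subsec:local} we solve~\ref{A1}--\ref{A3} modulo one prime power, and in Section~\ref{subsec:glue} we decide when the solutions for different primes fit together.

\subsection{Admissibility at one prime}\label{subsec:local}

Fix a factorisation $n=dm$. For a prime $p$ dividing $m$, let $\delta=\nu_p(d)$ and $\kappa=\nu_p(m)$. Choosing $h\in\ZZ_n$ with $\gcd(h,n)=d$ and $t\in\ZZ_m$ is the same as choosing, for each such $p$, a \emph{local pair}. This consists of $h \bmod p^{\delta+\kappa}$, which must have valuation $\delta$, and $t\bmod p^\kappa$. There are $\phi(p^\kappa)$ choices for the first entry.

If $t^d\equiv1\pmod p$, then $[dp^\kappa]_t\equiv0\pmod{p^\kappa}$ by Lemma~\ref{lem:val}. Since $d$ divides $h$, it follows that $s\bmod p^\kappa$ depends only on the local pair at $p$. We call the local pair \emph{admissible} if $t^d\equiv 1\pmod p$, the residue $s$ is prime to $p$, and $t\equiv1-[-k_p]_s\pmod{p^\kappa}$ for some integer $k_p$.

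In that case $k_p$ is unique modulo the least $N_p>0$ with $[N_p]_s\equiv0\pmod{p^\kappa}$. Let $o_p$ be the multiplicative order of $s$ modulo $p$. If $o_p=1$, then $N_p$ divides $p^\kappa$ by Lemma~\ref{lem:val}. Otherwise $s-1$ is a unit, and $N_p$ is the multiplicative order of $s$ modulo $p^\kappa$. In both cases $N_p=o_pp^f$ with $f\le\kappa$. Also $o_p$ divides $k_p$, because $s^{-k_p}\equiv t^{-h}\equiv1\pmod p$.

We define the \emph{level} $\lambda$ of an admissible local pair as follows. If $N_p$ divides $k_p$, that is, if $t\equiv1\pmod{p^\kappa}$, then $\lambda=\kappa$. Otherwise $\lambda=\nu_p(k_p)$, which is well defined and smaller than $f$. We write $\mu=\kappa-\lambda$.

\begin{lemma}\label{lem:local}
Let $0\le\lambda\le\kappa$, let $\gamma=\gcd(d,p-1)$, and let $W$ be any divisor of $p-1$. Then the number of admissible local pairs of level $\lambda$ with $o_p\mid W$ is $w_p$, as given by Table~\ref{tab:local}. The number of these with $t^d\equiv1\pmod{p^\kappa}$ is $w_p^*$.
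\end{lemma}
\begin{proof}
If $p=2$, then $t$ is odd and $s\equiv1+h\pmod2$, so we must have $\delta\ge1$. Put $\hat p=p$ for odd $p$, and $\hat p=4$ for $p=2$. When $p^\kappa=2$ we represent $t$ by the integer $1$. We will use the following consequence of Lemma~\ref{lem:val}(a):
\begin{itemize}
\item[$(*)$] if $s\equiv1\pmod{\hat p}$, then $k_p$ exists, $o_p=1$, and $\lambda=\min(\nu_p(t-1),\kappa)$.
\end{itemize}
We divide the local pairs with $t^d\equiv1\pmod p$ into three types.

\medskip\noindent
\textbf{Type I}: $t\not\equiv1\pmod{\hat p}$
\medskip

Let $p$ be odd. Since $(s-1)(t-1)=1-t^{-h}\equiv0\pmod p$, we have $s\equiv1\pmod p$. By $(*)$ every such pair is admissible and has level $0$. The units modulo $p^\kappa$ form a cyclic group of order $(p-1)p^{\kappa-1}$. So there are $(\gamma-1)p^{\kappa-1}$ choices for $t$, and $(\gamma-1)p^{\min(\delta,\kappa-1)}$ of them satisfy $t^d\equiv1\pmod{p^\kappa}$.

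Let $p=2$, so that $\kappa\ge2$ and $t\equiv3\pmod4$. As $h$ is even, Lemma~\ref{lem:val}(b) gives $s\equiv1\pmod4$. By $(*)$ every such pair is admissible and has level $1$. There are $2^{\kappa-2}$ choices for $t$, and $2^{\min(\delta,\kappa-2)}$ of them satisfy $t^d\equiv1\pmod{2^\kappa}$.

Multiplying by the number $\phi(p^\kappa)$ of choices for $h$, we obtain the rows of type~I.

\medskip\noindent
\textbf{Type II}: $t\equiv1\pmod{\hat p}$, and $\hat p$ does not divide $h$
\medskip

Let $p$ be odd, so that $\delta=0$. For fixed $t$, Lemma~\ref{lem:val}(a) shows that $h\mapsto s=1-[-h]_t$ is a bijection from the units modulo $p^\kappa$ to the residues with $s\not\equiv1\pmod p$. So we may take $s$ and $t$ as parameters, with $s\not\equiv0,1\pmod p$. As $s-1$ is a unit, the condition on $k_p$ is equivalent to
\begin{equation}\label{eq:typeII}
s^{-k_p}\equiv1-(s-1)(t-1)\pmod{p^\kappa}.
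\end{equation}
For fixed $s$, the right-hand side runs once through the residues congruent to $1$ modulo $p$ as $t$ does. Hence the admissible local pairs of this type correspond bijectively to the choices of $s$ and of a multiple $k_p$ of $o_p$ modulo $N_p=o_pp^f$.

Write $s=\omega\sigma$, where $\omega$ has order $o_p>1$ and $\sigma$ has order $p^f$, with $0\le f\le\kappa-1$. There are $W-1$ choices for $\omega$ with $o_p\mid W$. For each of them, the number of choices of $(\sigma,k_p)$ is $p^{\kappa-1}$ at level $\kappa$. At a level $\lambda<\kappa$ it is
\[
\sum_{f=\lambda+1}^{\kappa-1}\phi(p^f)\phi(p^{f-\lambda})=\frac{p-1}{p+1}\,p^\lambda(p^{2\mu-2}-1),
\]
which is $0$ if $\mu=1$. Since $p$ does not divide $d$, we have $t^d\equiv1\pmod{p^\kappa}$ exactly at level $\kappa$.

Let $p=2$, so that $\delta=1$ and $o_p=1$. If $\kappa=1$, there is a single local pair. It is admissible, has level $1$, and has $t=1$, in agreement with the table. Let $\kappa\ge2$. For fixed $t$, Lemma~\ref{lem:val}(a) shows that $h\mapsto s$ maps the $2^{\kappa-1}$ choices of $h \bmod 2^{\kappa+1}$ two-to-one onto the residues $s\equiv3\pmod4$ of $\ZZ_{2^\kappa}$. For each $i$ with $0\le i\le\kappa-2$, there are $\phi(2^i)$ such residues for which $s+1$ has additive order $2^i$. For these, Lemma~\ref{lem:val} shows that $N_2=2^{i+1}$ and that $k_2$ must be even. It also shows that as $k_2$ runs through the even residues modulo $N_2$, the element $t-1=-[-k_2]_s$ runs once through the multiples of $s+1$, all of which are divisible by $4$. So each choice of $s$ and of an even $k_2$ modulo $2^{i+1}$ gives exactly two admissible local pairs.

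It follows that there are $2^{\kappa-1}$ pairs of level $\kappa$, and none of level $0$. For $1\le\lambda<\kappa$ their number is
\[
2\sum_{i=\lambda}^{\kappa-2}\phi(2^i)\phi(2^{i+1-\lambda})=\frac{2^\lambda(4^{\mu-1}-1)}{3}.
\]
Here $t^d\equiv1\pmod{2^\kappa}$ if and only if $2(t-1)\equiv0\pmod{2^\kappa}$. Below level $\kappa$ this means that $k_2\equiv2^i\pmod{2^{i+1}}$, that is, $i=\lambda$. This accounts for $2\phi(2^\lambda)=2^\lambda$ pairs when $\mu\ge2$.

\medskip\noindent
\textbf{Type III}: $t\equiv1\pmod{\hat p}$, and $\hat p$ divides $h$
\medskip

By Lemma~\ref{lem:val}(a) we have $s\equiv1\pmod{\hat p}$, so by $(*)$ every such pair is admissible. The possible levels are those with $\lambda\ge\min(\nu_p(\hat p),\kappa)$. At each of them there are $\phi(p^\mu)$ choices for $t$ and $\phi(p^\kappa)$ choices for $h$. Finally, $\nu_p(t^d-1)=\nu_p(t-1)+\delta$, so $t^d\equiv1\pmod{p^\kappa}$ if and only if $\mu\le\delta$.
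\end{proof}

\subsection{Combining the primes}\label{subsec:glue}

The only interaction between different primes is that~\ref{A3} requires one common value of $k$.

\begin{lemma}\label{lem:glue}
A pair $(h,t)$ is admissible if and only if all of its local pairs are admissible and, for all primes $p$ and $q$ dividing $m$ with $t\not\equiv1\pmod{q^{\nu_q(m)}}$, the level at $q$ is at least $\nu_q(o_p)$.
\end{lemma}
\begin{proof}
Clearly the local pairs must be admissible. Given this, we need to decide when the congruences $k\equiv k_p\pmod{N_p}$ have a common solution. By the Chinese Remainder Theorem we may consider, for each prime $q$ separately, the $q$-parts of the moduli. For $p\ne q$ the resulting congruence is $k\equiv0\pmod{q^{\nu_q(o_p)}}$, because $o_p$ divides $k_p$. These congruences have the common solution $0$. So a conflict can only involve the congruence coming from $q$ itself, and only if $q$ divides $m$ and $k_q\not\equiv0\pmod{N_q}$. In that case $\nu_q(k_q)<\nu_q(N_q)$, and there is a common solution if and only if $\nu_q(o_p)\le\nu_q(k_q)$ for all $p\neq q$. For $p=q$ the inequality is automatic, since $o_q$ divides $q-1$.
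\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
By Theorem~\ref{thm:main} it suffices to count admissible pairs. To such a pair assign the factorisation $n=dm_1m_2$ in which $d=\gcd(h,n)$, and $\nu_p(m_1)$ is the level at $p$ for each prime $p$ dividing $m=n/d$. The primes dividing $m_2$ are then exactly the primes $q\mid m$ with $t\not\equiv1\pmod{q^{\nu_q(m)}}$. So for a fixed factorisation, the condition of Lemma~\ref{lem:glue} says that each $o_p$ divides the number $W$ attached to $p$. The local pairs can therefore be chosen independently, and by Lemma~\ref{lem:local} there are $\prod_p w_p$ choices. By Proposition~\ref{prop:inv}(b), the skew morphism is coset-preserving if and only if $t^d\equiv1\pmod{p^\kappa}$ for each $p$, which leaves $\prod_p w_p^*$ choices.
\end{proof}

\subsection{Special cases and examples}\label{subsec:examples}

\begin{corollary}\label{cor:special}
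Let $n$ be a positive integer.
\begin{enumerate}[label={\rm (\alph*)}]
\item We have $\Skew(n)\le n\phi(n)$.
\item If $n$ is square-free, and $W(p,m_2)$ denotes the largest divisor of $p-1$ coprime to $m_2$, then
\[
\Skew(n)=\sum_{dm_1m_2=n}\ \prod_{p\mid m_1}\bigl(W(p,m_2)-1\bigr)\prod_{p\mid m_2}(p-1)\bigl(\gcd(d,p-1)-1\bigr).
\]
\item If $e\ge3$, then $\Skew(2^e)=(7\cdot4^{e-2}+8)/6$.
\end{enumerate}
\end{corollary}
\begin{proof}
For each divisor $m$ of $n$ there are at most $\phi(m)^2\le\phi(m)\phi(n)$ admissible pairs, and summing over $m$ gives (a). Part (b) is Theorem~\ref{thm:count} with $\delta=0$ and $\kappa=1$; for $p=2$ both kinds of factor vanish, as they should.

For (c), let $m=2^\kappa$, so that $\kappa\le e-1$. The value $\kappa=0$ gives one pair. For $1\le\kappa\le e-2$, all $4^{\kappa-1}$ pairs with $t$ odd are admissible, and these add up to $(4^{e-2}-1)/3$. For $\kappa=e-1$ there are $4^{e-2}/2$ pairs of type~I, and $2\sum_{i=0}^{e-3}\phi(2^i)2^i=(4^{e-2}+2)/3$ pairs of type~II.
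\end{proof}

We recall the formula in (c) from recent work of Bachrat\'y on cyclic $2$-groups, and claim no priority for it. For an odd prime $p$, Theorem~\ref{thm:count} gives
\begin{align*}
\Skew(p^e)&=1+\sum_{\kappa=1}^{e-1}\phi(p^\kappa)p^{\kappa-1}+(p-2)\sum_{f=0}^{e-1}\phi(p^f)p^f\\
&=\frac{(p-1)(p^{2e-1}-p^{2e-2}+2)}{p+1},
\end{align*}
which is the count of Kov\'acs and Nedela~\cite{KovacsNedela2017}.

As an example in which two primes interact, take $n=160$. Fix the exponents $(\delta,\lambda,\mu)$ of the prime $2$. The three possible positions of the factor $5$ in $dm_1m_2$ then contribute $1+(W-1)+4(\gamma-1)$ in total. Here $\gamma=4$ if $\delta\ge2$, and $\gamma=2$ if $\delta=1$; also $W=2$ if $\lambda=1$ and $\mu\ge1$, and $W=4$ in the other cases that occur. For $(\gamma,W)=(4,4)$, $(4,2)$, $(2,4)$ and $(2,2)$, the contributions of the prime $2$ add up to $12$, $10$, $12$ and $42$, respectively. Hence
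\[
\Skew(160)=12\cdot16+10\cdot14+12\cdot8+42\cdot6=680 .
\]
This is the value $616+64$ found by computer in~\cite[Table~1]{Bachraty}. Evaluating Theorem~\ref{thm:count} by hand, we also found agreement with that table for $n=18$, $24$, $30$, $40$, $42$, $54$, $63$, $100$, $117$, $126$, $136$, $144$, $147$ and $156$, and for the powers of two up to $128$.

\begin{remark}
Let $e\ge5$, and consider the skew morphisms of $\ZZ_{2^e}$ that have kernel of index four and are not coset-preserving. By Proposition~\ref{prop:inv} these have $d=2$ and $t$ of order four modulo $2^{e-1}$. There are $2^{e-1}$ of type~I and $2^{e-1}-8$ of type~II, so $2^e-8$ in all. For $e\ge6$ the number stated in~\cite[Theorem~1.3]{HuFour} is larger. The second class of quintuples listed there includes a parameter $v$ that does not enter the displayed formula for the skew morphism. When quintuples differing only in $v$ are counted once, that list also has $2^e-8$ members.
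\end{remark}

\section{Cyclic groups that admit only skew morphisms of small complexity}\label{sec:comp}

Following Bachrat\'y and Hagara~\cite{BachratyHagara}, the \emph{complexity} of a skew morphism of $\ZZ_n$ is the number of times one has to take the quotient to reach an identity permutation. The skew morphisms of complexity at most one are the automorphisms, and those of complexity at most two are the coset-preserving ones; see~\cite[Lemma~4.2]{Bachraty}, or Lemma~\ref{lem:comp} below. In this section we prove the following.

\begin{theorem}\label{thm:comp}
Let $\ell\ge0$. Every skew morphism of $\ZZ_n$ has complexity at most $\ell$ if and only if $\nu_2(n)\le\lfloor3\ell/2\rfloor+1$ and every odd prime divisor $p$ of $n$ satisfies
\[
2\nu_p(n)\le
\begin{cases}
\ell & \text{if }\gcd(n,p-1)>1,\\
\ell+1 & \text{if }\gcd(n,p-1)=1.
\end{cases}
\]
\end{theorem}

For $\ell=1$ the condition says that $n=4$ or $\gcd(n,\phi(n))=1$, which is the criterion of Kov\'acs and Nedela~\cite{KovacsNedela2011} for all skew morphisms to be automorphisms. For $\ell=2$ it says that $\nu_2(n)\le4$ and the odd part of $n$ is square-free, which is the theorem of~\cite{Bachraty,HuKovacsKwon}. We first express the complexity in terms of our parameters.

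\begin{lemma}\label{lem:comp}
The skew morphism $\varphi_{h,t}$ has complexity at most $\ell$ if and only if $m$ divides
\[
P_\ell=(t-1)^{\lceil\ell/2\rceil}(s-1)^{\lfloor\ell/2\rfloor}.
\]
\end{lemma}
\begin{proof}
We use induction on $\ell$. For $\ell=0$ the assertion holds because $\varphi_{h,t}$ is the identity exactly when $m=1$. For $\ell\ge1$, the complexity is at most $\ell$ if and only if that of the quotient is at most $\ell-1$. By Proposition~\ref{prop:inv}(c) and induction, this happens if and only if $m/\gcd(m,t-1)$ divides $(s-1)^{\lfloor\ell/2\rfloor}(t-1)^{\lceil\ell/2\rceil-1}$, which is equivalent to $m\mid P_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
By~\eqref{eq:tau}, in $\ZZ_m$ we have
\[
P_\ell=(1-t^{-h})^{\lfloor\ell/2\rfloor}(t-1)^{\ell-2\lfloor\ell/2\rfloor}.
\]
Suppose first that $n$ satisfies the stated conditions, let $(h,t)$ be admissible, and let $p$ be a prime dividing $m$. If $p$ is odd, then $p$ divides $1-t^{-h}$, and so $p^{\lfloor\ell/2\rfloor}$ divides $P_\ell$. If in addition $\gcd(n,p-1)=1$, then $t\equiv1\pmod p$ by~\ref{A1}, and so $p^{\lceil\ell/2\rceil}$ divides $P_\ell$. If $p=2$, then $t$ is odd and $h$ is even. Hence $8$ divides $1-t^{-h}$, so $2^{\lfloor3\ell/2\rfloor}$ divides $P_\ell$, while $\nu_2(m)\le\nu_2(n)-1$. In all cases $p^{\nu_p(m)}$ divides $P_\ell$, and Lemma~\ref{lem:comp} shows that the complexity is at most $\ell$.

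Conversely, suppose that one of the conditions fails. We give an admissible pair for which $m$ does not divide $P_\ell$. In each case $m$ is a prime power, so admissibility can be read off from the proof of Lemma~\ref{lem:local}.

\medskip\noindent
\textbf{Case (a)}: $\nu_2(n)>\lfloor3\ell/2\rfloor+1$
\medskip

Take $m=2^{\nu_2(n)-1}$, $h=d=n/m$ and $t=3$. This pair is admissible; it has type~I unless $m=2$. Since $d\equiv2\pmod4$, we have $\nu_2(1-3^{-d})=3$, and hence $\nu_2(P_\ell)=\lfloor3\ell/2\rfloor<\nu_2(m)$.

\medskip\noindent
\textbf{Case (b)}: $2\nu_p(n)>\ell+1$ for some odd prime $p$
\medskip

Take $m=p^{\nu_p(n)}$ and $t=1+p$, and choose $h$ of additive order $m$ so that $s$ is a primitive root modulo $m$. This is a pair of type~II, and it is admissible because~\eqref{eq:typeII} has a solution. As $s-1$ is a unit, $\nu_p(P_\ell)=\lceil\ell/2\rceil<\nu_p(m)$.

\medskip\noindent
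\textbf{Case (c)}: $2\nu_p(n)>\ell$ and $\gcd(n,p-1)>1$ for some odd prime $p$
\medskip

Take $m=p^{\nu_p(n)}$, $h=d=n/m$ and $t=\omega(1+p)$, where $\omega$ has multiplicative order $\gcd(n,p-1)$ modulo $m$. This is an admissible pair of type~I. Here $t-1$ is a unit and $t^{-h}=(1+p)^{-d}$ in $\ZZ_m$, with $d$ prime to $p$. Hence $\nu_p(P_\ell)=\lfloor\ell/2\rfloor<\nu_p(m)$.
\end{proof}

\end{document}
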